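\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fzero}{\bar f_0}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\numberwithin{equation}{section}

\begin{document}

\title[Elliptic and parabolic Liouville theorems]{From elliptic to parabolic Liouville theorems\\ for gradient systems without scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a gradient system $U_t-\Delta U=\nabla F(U)$ without nontrivial bounded steady states has no nontrivial bounded entire solutions. Quittner and Souplet proved this implication under an Ambrosetti--Rabinowitz condition, assuming that $\nabla F$ has a homogeneous subcritical scaling limit at zero which has no such steady states either. We remove the Ambrosetti--Rabinowitz condition and the regular variation, include the Sobolev exponent, and allow components with different scalings, in the whole space and in a half-space.

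We then show, in every dimension and for every exponent, that the hypothesis on the limit problem cannot simply be deleted. For scalar equations, by contrast, no such hypothesis is needed if $n\le2$, and a subcritical power limit along a single sequence suffices if $n=3,4$.
\end{abstract}

\maketitle

\section{Introduction}

We study entire solutions of the system
\begin{equation}\label{eq}
U_t-\Delta U=f(U)\qquad\hbox{in }\ \R^n\times\R,
\end{equation}
where $U$ takes values in a closed cone $K\subset\R^N$, typically $[0,\infty)^N$, and $f=\nabla F$ is not assumed to be homogeneous. Solutions are understood in the strong sense ($W^{2,1;r}_{loc}$ for all finite $r$); they are classical when $f$ is locally H\"older continuous. We say that $f\in C(K,\R^N)$ has property
\begin{itemize}
\item[(E)] if \eqref{eq} has no nontrivial bounded $K$-valued stationary solution;
\item[(P)] if \eqref{eq} has no nontrivial bounded $K$-valued solution at all.
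\end{itemize}
Property (P) is the source of universal singularity and decay estimates \cite{PQS07b}, but it is usually much harder to verify than (E).

For the model nonlinearity $f(u)=u^p$, $u\ge0$, $p>1$, property (E) holds exactly when $p<p_S:=(n+2)/(n-2)_+$, see \cite{GS81}. Quittner \cite{Q21} proved (P) in the same range, and showed in \cite{Q22} that (E) implies (P) for homogeneous subcritical gradient systems. A different approach to power nonlinearities, which admits weights, appeared recently in \cite{GWY}. For scalar equations without scale invariance, (P) was obtained by Pol\'a\v cik \cite{P20} if $n=1$, and by Souplet \cite{S23} below the exponent $n(n+2)/(n-1)^2$.

To our knowledge, the best result in the literature for non-homogeneous systems is due to Quittner and Souplet \cite[Theorem~2.1]{QS}. Let $K=[0,\infty)^N$, $F\in C^{1+\alpha}_{loc}$, $F(0)=0$, and $f^+(\lambda):=\max_{|U|=\lambda}|f(U)|>0$ for $\lambda>0$. Their theorem says that (E) implies (P) if $1<p<p_S$ and
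\begin{itemize}
\item[(A1)] $f(\lambda U)/f^+(\lambda)\to\fzero(U)$ locally uniformly in $K$ as $\lambda\to0+$, with $\fzero$ homogeneous of degree $p$;
\item[(A2)] on each bounded subset of $K$, $f(U)\cdot U\ge(2+\eta)F(U)$ for some $\eta\in(0,p-1]$;
\item[(A3)] $\fzero$ has property (E).
\end{itemize}
Ideally, (E) alone would imply (P). The purpose of this paper is to find out how much of (A1)--(A3) is needed.

Our main Liouville theorem is Theorem~\ref{thm1}, and Theorem~\ref{thm2} is its half-space version. The Ambrosetti--Rabinowitz condition (A2) is dropped. The regular variation (A1) is replaced by compactness of the rescaled nonlinearities, and critical growth is allowed. Moreover, groups of components may be rescaled separately, so the theorem applies to systems for which (A3) fails (Example~\ref{ex2}).

Theorem~\ref{thm3} disproves the ideal statement. For all $n\ge1$ and $p>1$ there is a gradient system which satisfies (E), (A1) and (A2), but not (P).

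Theorem~\ref{thm4} shows that scalar equations behave better. If $n\le2$, then (P) holds for every positive locally Lipschitz $f$ with $f(0)=0$. If $n=3,4$, then (E) implies (P) as soon as the rescalings of $f$ converge to a subcritical power along \emph{one} sequence. The other limit problems may have positive steady states.

The proof of Theorem~\ref{thm1} does not use similarity variables. We derive a pointwise maximal function inequality from the elliptic Liouville properties. With the local energy identity it gives
$$\iint_{Q_R}|f(U)|^2\le CR^{-4}\iint_{Q_{2R}}|U|^2$$
on all parabolic cylinders, and Gehring's lemma completes the argument.

\begin{remark}
(i) Controlling $U$ by $U_t$ through an elliptic Liouville theorem is the idea behind \cite{GK87,Q21,QS}. The selection of points in Lemma~\ref{lem1} is the doubling argument of \cite{PQS07a}. Local energy balances for gradient flows on unbounded domains were exploited in \cite{GaSl}. In the proof of Theorem~\ref{thm3} we follow the strategy that Tao \cite{Tao} introduced for wave systems: prescribe the Gram matrix of the derivatives, realize it by Nash's theorem, and define the potential last.

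(ii) We do not decide whether (E) implies (P) for every scalar $f$ when $n\ge3$. For instance, $f(u)=u^{p_S}/(1+u)$ is not covered by our results.
\end{remark}

\section{Liouville-type theorems}

By a closed cone we mean a closed set $K\ne\{0\}$ such that $0\in K$ and $\lambda K=K$ for all $\lambda>0$. For $g\in C(K,\R^N)$ set
$$\omega_g(\lambda):=\max\{|g(V)|:V\in K,\ |V|\le\lambda\},\qquad S_\lambda g(V):=\frac{g(\lambda V)}{\omega_g(\lambda)}.$$
We call $g$ \emph{admissible} if $\omega_g>0$ on $(0,\infty)$ and the following conditions hold.
\begin{itemize}
\item[(G1)] There are $C>0$ and $1<q\le p$ with $(n-4)p<n$ such that
$$C^{-1}(\mu/\lambda)^q\le\omega_g(\mu)/\omega_g(\lambda)\le C(\mu/\lambda)^p\quad\hbox{for }\ 0<\lambda\le\mu\le1.$$
\item[(G2)] Every sequence $\lambda_k\to0+$ has a subsequence along which $S_{\lambda_k}g$ converges locally uniformly in $K$. The set of all such limits is denoted by $\cL(g)$.
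\item[(G3)] Every $\bar g\in\cL(g)$ has property (E).
\end{itemize}

In the next two theorems $K=K_1\times\dots\times K_m$, where $m\ge1$ and $K_j\subset\R^{N_j}$ are closed cones. We write $U=(U^1,\dots,U^m)$ and $f=(f^1,\dots,f^m)$ accordingly.

\begin{theorem}\label{thm1}
Let $f=\nabla F$ with $F\in C^1(\R^N)$, $F(0)=0$. Let $g^j:K_j\to\R^{N_j}$ be admissible, and set $G_j(U):=\omega_{g^j}(|U^j|)$, $G:=\sum_jG_j$ and $\omega:=\min_j\omega_{g^j}$. Assume that, for $j=1,\dots,m$,
\begin{equation}\label{H1}
|f^j(U)-g^j(U^j)|\le C\sum_{i<j}G_i(U)+o(G(U))\quad\hbox{as }\ U\to0\hbox{ in }K.
\end{equation}
If $n\ge3$, assume also
\begin{equation}\label{H2}
\liminf_{\lambda\to0+}\frac{\log\omega(\lambda)}{\log\lambda}\le p_S.
\end{equation}
If $f$ has property {\rm(E)}, then it has property {\rm(P)}.
\end{theorem}

Let $\R^n_+:=\{x_n>0\}$. Solutions of Dirichlet problems are assumed to be continuous up to the boundary. We say that $g$ has property (E$_+$) if $-\Delta V=g(V)$ has no nontrivial bounded solution in $\R^n_+$ which vanishes on $\partial\R^n_+$ and takes values in the corresponding cone.

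\begin{theorem}\label{thm2}
In the situation of Theorem~\ref{thm1}, suppose that $f$ has {\rm(E)}, and that $f$ and all elements of $\cL(g^1),\dots,\cL(g^m)$ have {\rm(E$_+$)}. Then every bounded $K$-valued solution of $U_t-\Delta U=f(U)$ in $\R^n_+\times\R$ which vanishes on $\partial\R^n_+\times\R$ is identically zero.
\end{theorem}

\begin{remark}\label{rem}
The basic case is $m=1$, $g^1=f$, where \eqref{H1} is trivial. Suppose that (A1) holds with a finite degree $p\in(1,p_S]$. Then $\omega_f(\lambda)/f^+(\lambda)\to1$ and $\omega_f(2\lambda)/\omega_f(\lambda)\to2^p$ as $\lambda\to0+$. Since $\omega_f$ is monotone and $(n-4)p<n$, we get (G1) and \eqref{H2}. Condition (G2) holds with $\cL(f)=\{\fzero\}$, so (G3) is (A3).

Hence \cite[Theorems~2.1 and~2.2]{QS} \emph{remain true without} (A2), \emph{for $F\in C^1$, and also for $p=p_S$}. (If $\fzero$ is merely continuous, its steady states have to be taken in the strong sense. These are what the compactness arguments produce, both here and in \cite{QS}.)
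\end{remark}

The next theorem shows that (A3) cannot be deleted as well.

\begin{theorem}\label{thm3}
Let $n\ge1$ and $p>1$. There exist $N$, $\alpha>0$ and $F\in C^{1+\alpha}_{loc}(\R^N)$, of class $C^2$ if $n\ge2$, such that $F(0)=0$ and $f=\nabla F$ has the following properties on $K=[0,\infty)^N$:
\begin{itemize}
\item[(i)] $f^+>0$, {\rm(A1)} holds with degree $p$, and $f(U)\cdot U\ge(p+1)F(U)$;
\item[(ii)] $f$ has property {\rm(E)};
\item[(iii)] $f$ does not have property {\rm(P)}.
\end{itemize}
If $n\le2$, then in addition $\sum_if_i(U)\ge c|U|^q$ on $K$ for some $c>0$ and $q>p$, and \eqref{eq} has a solution with positive components which tends to zero as $|x|+|t|\to\infty$.
\end{theorem}

In these examples $N$ is large and $\fzero$ has nontrivial zeros. We do not claim that the flow preserves $K$; this is not assumed in \cite{QS} either.

We now turn to scalar equations and consider the following condition:
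\begin{equation}\label{seq}
\begin{gathered}
\hbox{there are $p\in(1,p_S)$ and a sequence $\lambda_k\to0+$ such that}\\
f(\lambda_ks)/f(\lambda_k)\to s^p\ \hbox{ uniformly for }s\in[0,1].
\end{gathered}
\end{equation}

\begin{theorem}\label{thm4}
Let $N=1$ and $K=[0,\infty)$. Let $f$ be locally Lipschitz continuous on $K$, with $f(0)=0<f(s)$ for $s>0$, and set $F(s):=\int_0^sf$. Then {\rm(E)} implies {\rm(P)} in each of the following cases:
\begin{itemize}
\item[(i)] $n\le2$, or $n\ge3$ and $\limsup_{s\to0+}F(s)s^{-2(n-1)/(n-2)}>0$;
\item[(ii)] $n\in\{3,4\}$ and \eqref{seq} holds;
\item[(iii)] $n\ge5$, \eqref{seq} holds and $\limsup_{s\to0+}F(s)s^{-2(n-2)/(n-3)}>0$.
\end{itemize}
\end{theorem}

If $n\le2$, then (E) is automatic, because bounded superharmonic functions are constant. Thus (i) extends the one-dimensional theorem of \cite{P20} on positive solutions to the plane.

\section{Universal estimates}

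Theorem~\ref{thm1} also removes (A2) from the decay estimates in \cite{QS}. Here dist denotes the parabolic distance.

\begin{corollary}\label{cor}
Let $K=[0,\infty)^N$ and $f=\nabla F$ with $F\in C^{1+\alpha}_{loc}(\R^N)$. Assume {\rm(E)}, {\rm(A1)} with a finite $p\in(1,p_S]$, and {\rm(A3)}. For each $\Lambda>0$ there is $C=C(n,f,\Lambda)$ such that every $K$-valued solution of $U_t-\Delta U=f(U)$ in an open set $D\subset\R^n\times\R$ with $|U|\le\Lambda$ satisfies
$$|f(U(X))|\le C|U(X)|\,{\rm dist}^{-2}(X,\partial D),\qquad X\in D.$$
\end{corollary}

\begin{proof}
By \cite[Theorem~3.1(ii)]{QS}, the estimate follows from (A1) whenever $f$ and $\fzero$ have (P). Being a locally uniform limit of gradients on the orthant, $\fzero$ is the gradient of a $C^1$ function, which can be extended to $\R^N$. So Remark~\ref{rem} applies to both $f$ and $\fzero$.
\end{proof}

\section{Examples}

Let $n\ge3$ and $p_{sg}:=n/(n-2)$. By \cite[Theorem~1.3]{LZ03}, a continuous scalar $f$, positive on $(0,\infty)$, has (E) if $s^{-p_S}f(s)$ is nonincreasing and is not constant on any interval $(0,\delta)$. This gives (E) in all the scalar examples below.

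\begin{example}
Let $f(u)=u^p\log^a(2+u^2)$ with $p_{sg}\le p<p_S$ and $a<0$. In \cite[Example~4.2]{QS} a lower bound on $a$ is imposed in order to obtain (A2). Theorem~\ref{thm1} and Corollary~\ref{cor} apply for all $a<0$.
\end{example}

\begin{example}\label{ex2}
Consider nonnegative solutions of
$$u_t-\Delta u=u^p+\beta uv^2,\qquad v_t-\Delta v=v^q+\beta u^2v,$$
where $\beta>0$, $1<p\le p_{sg}<q<p_S$ and $\frac1p+\frac2q>1$. One may take $n=3$, $p=2$ and $3<q<4$, for instance. Here $\fzero=(u^p,0)$, so (A3) fails. Theorems~2.3 and~2.4 of \cite{QS} do not apply either, since $q>p_{sg}$.

Take $m=2$, $g^1(u)=u^p$ and $g^2(v)=v^q$. Then $G=u^p+v^q$, and \eqref{H1} holds because $uv^2\le G^{1/p+2/q}$ and $u^2v\le G^{2/p+1/q}$. A steady state satisfies $-\Delta u\ge u^p$, so $u=0$ by \cite[Theorem~8.4]{QS19}, and then $v=0$ by \cite{GS81}. Theorem~\ref{thm1} gives (P).
\end{example}

\begin{example}
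Let $f(u)=u^p(1+a\sin\log u)$ with $1<p<p_S$ and $a>0$ small. Then (A1) fails. The set $\cL(f)$ consists of positive multiples of the functions $u^p(1+a\sin(\theta+\log u))$. Hence $f$ is admissible and has (P).
\end{example}

\begin{example}
Let $n\in\{3,4\}$ and $p_{sg}<p<p_S$. Let $f$ be continuous and positive on $(0,\infty)$, with $sf'(s)/f(s)$ equal to $p$ for $s>1$, and alternately to $p$ and $p_S$ on the intervals $(1/(k+1)!,1/k!)$. Then $\cL(f)$ contains $s^{p_S}$, which does not have (E). It also contains $s^p$, so $f$ has (P) by Theorem~\ref{thm4}(ii).
\end{example}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

Let $Q_r(X)$ be the open ball in $\R^n\times\R$ for the metric $\max(|x-x'|,|t-t'|^{1/2})$. Cylinders written without a center are concentric, and no constant will depend on the center. We denote by $\|\cdot\|_r$ the norm of $L^2(Q_r)$, by $\av wA$ the mean value of $w$ over $A$, and we set
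$$\cM_\rho w(x):=\sup_{0<r\le\rho}\av{|w|}{B_r(x)}.$$

{\bf Step 1: An elliptic inequality.}
Let $g$ be admissible on a cone $K$, and fix $s\in(1,2)$ with $(n-2s)p<n$. The bounds in (G1) extend to $\mu\le M$ for any $M$, with $C$ depending on $M$. Each $\bar g\in\cL(g)$ satisfies them for all $0<\lambda\le\mu$. By (G2), $\cL(g)$ is compact under locally uniform convergence. It is also invariant under $S_\mu$ for every $\mu>0$, since $S_{\lambda_k}g\to\bar g$ implies $S_{\mu\lambda_k}g\to S_\mu\bar g$.

\begin{lemma}\label{lem1}
Let $\bar g\in\cL(g)$ and $V\in L^1_{loc}(\R^n,K)$. If $\bar g(V)\in L^s_{loc}$ and $-\Delta V=\bar g(V)$ in distributions, then $V=0$.
\end{lemma}

\begin{proof}
We have $|\bar g(V)|\le C(1+|V|^p)$. If $\bar g(V)\in L^\sigma_{loc}$ with $s\le\sigma<n/2$, then $V\in W^{2,\sigma}_{loc}$. Hence $\bar g(V)\in L^{\sigma'}_{loc}$, where $\sigma'/\sigma=n/(p(n-2\sigma))\ge n/(p(n-2s))>1$. After finitely many steps we reach $\sigma\ge n/2$. Thus $V$ is a continuous strong solution.

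Suppose $V\not\equiv0$, set $r(\mu):=(\mu/\omega_{\bar g}(\mu))^{1/2}$ and fix $k\ge1$. Start at a point $x$ with $V(x)\ne0$. If the ball of radius $k\,r(|V(x)|)$ about $x$ contains a point where $|V|>2|V(x)|$, move there and repeat. By (G1), the length of the $i$-th move is $O(2^{-i(q-1)/2})$. Since $V$ is locally bounded, the process stops. So there is $x_k$ such that $\mu_k:=|V(x_k)|>0$ and $|V|\le2\mu_k$ in $B_{kr(\mu_k)}(x_k)$.

The functions $V_k:=\mu_k^{-1}V(x_k+r(\mu_k)\,\cdot)$ satisfy $-\Delta V_k=S_{\mu_k}\bar g(V_k)$, $|V_k(0)|=1$, and $|V_k|\le2$ in $B_k$. A subsequence converges to a nontrivial bounded steady state for some element of $\cL(g)$. This contradicts (G3).
\end{proof}

\begin{lemma}\label{lem2}
For all $\eps,M>0$ there is $L\ge1$ with the following property. Let $V\in C(\R^n,K)\cap W^{2,2}_{loc}$, $|V|\le M$, $h:=\Delta V+g(V)$ and $\rho>0$. Then, at every point where $|V|\le1/L$,
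\begin{equation}\label{point}
\omega_g(|V|)\le L\,\cM_\rho h+\eps\bigl(\cM_\rho[\omega_g(|V|)^s]\bigr)^{1/s}+L^2\rho^{-2}|V|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{point} fails at the origin for $L=k$ and some $V_k,\rho_k$, $k=1,2,\dots$. Then $\lambda_k:=|V_k(0)|\in(0,1/k]$, and $r_k:=(\lambda_k/\omega_g(\lambda_k))^{1/2}$ satisfies $kr_k<\rho_k$. Set
$$W_k:=\lambda_k^{-1}V_k(r_k\,\cdot),\qquad\Gamma_k:=\frac{\omega_g(\lambda_k|W_k|)}{\omega_g(\lambda_k)},\qquad h_k:=\Delta W_k+S_{\lambda_k}g(W_k).$$
Then $|W_k(0)|=1$ and
\begin{equation}\label{means}
\av{|h_k|}{B_r}\le1/k,\qquad\av{\Gamma_k^s}{B_r}\le\eps^{-s}\qquad\hbox{for }\ 0<r\le k.
\end{equation}
We also have $|S_{\lambda_k}g(W_k)|\le\Gamma_k$ and, by (G1), $|W_k|\le1+C\Gamma_k$. Hence $W_k$ and $\Delta W_k$ are bounded in $L^1_{loc}$, so $W_k$ is bounded in $W^{1,1}_{loc}$. Along a subsequence, $W_k\to W$ in $L^1_{loc}$ and a.e., and $S_{\lambda_k}g\to\bar g\in\cL(g)$. The functions $S_{\lambda_k}g(W_k)$ are bounded in $L^s_{loc}$ and converge a.e.\ to $\bar g(W)$. Since $s>1$, they converge in $L^1_{loc}$. Lemma~\ref{lem1} now gives $W=0$.

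On the other hand, $\frac d{dr}\av{W_k}{\partial B_r}=\frac rn\av{\Delta W_k}{B_r}$. So \eqref{means} implies
$$|\av{W_k}{B_r}-W_k(0)|\le(1+\eps^{-1})r^2\qquad\hbox{for }\ 0<r\le1.$$
For a fixed small $r$ we get $|\av W{B_r}|\ge1/2$, a contradiction.
\end{proof}

{\bf Step 2: Local energy estimates.}
Let $U$ be a $K$-valued solution of \eqref{eq} with $|U|\le M$. In this step we only use $f=\nabla F$ and (E).

\begin{lemma}\label{lem3}
For each $\eta>0$ there is $\ell=\ell(\eta)\ge1$ such that
\begin{equation}\label{quantum}
\iint_{Q_\ell(X)}|U_t|^2\ge1/\ell\quad\hbox{whenever }\ |U(X)|\ge\eta.
\end{equation}
Consequently, $|\{|U|\ge\eta\}\cap Q_r|\le C_\eta\|U_t\|_{r+\ell}^2$ for all $r>0$.
\end{lemma}

\begin{proof}
Otherwise \eqref{quantum} fails at points $X_\ell$, $\ell=1,2,\dots$. By parabolic estimates, a subsequence of $U(X_\ell+\cdot)$ converges locally uniformly to a nontrivial bounded steady state, contrary to (E). The second assertion follows by integrating \eqref{quantum} with respect to $X$.
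\end{proof}

For every test function $\phi$ we have (after regularization in the first identity)
\begin{align*}
\iint|U_t|^2\phi^2&=\iint\bigl(\tfrac12|\nabla U|^2-F(U)\bigr)(\phi^2)_t-2\iint\phi\,U_t\cdot(\nabla\phi\cdot\nabla)U,\\
\iint|\nabla U|^2\phi&=\iint f(U)\cdot U\,\phi+\frac12\iint|U|^2(\phi_t+\Delta\phi).
\end{align*}
Take a cut-off function $\phi$ between $Q_r$ and $Q_{r+\rho}$ with $|\nabla\phi|^2+|\Delta\phi|+|\phi_t|\le C\rho^{-2}$. For all $r,\rho>0$ we obtain
\begin{align}
\|U_t\|_r^2&\le C\rho^{-2}\iint_{Q_{r+\rho}}\bigl(|\nabla U|^2+|F(U)|\bigr),\label{en1}\\
\|\nabla U\|_r^2&\le C\iint_{Q_{r+\rho}}\bigl(|f(U)||U|+\rho^{-2}|U|^2\bigr).\label{en2}
\end{align}

{\bf Step 3: The nonlinearity is controlled by $U_t$.}
We write $G_j,G$ for $G_j(U),G(U)$. By \eqref{H1}, (G1), the monotonicity of $G$ along rays and the bound $|U|\le M$,
\begin{equation}\label{basic}
|f(U)|\le CG,\qquad|F(U)|\le C|U|G,\qquad G\le C|U|.
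\end{equation}
We claim that for each $\eps>0$ there are $C_\eps,\rho_\eps$ such that, for all $j$, $r>0$ and $\rho\ge\rho_\eps$,
\begin{equation}\label{claim}
\|G_j\|_r\le\eps\|G\|_{r+\rho}+C_\eps\bigl(\|U_t\|_{r+\rho}+\rho^{-2}\|U\|_{r+\rho}\bigr).
\end{equation}

Let $L$ be given by Lemma~\ref{lem2} for $g^j$. Set
$$h^j:=\Delta U^j+g^j(U^j)=U^j_t+g^j(U^j)-f^j(U).$$
By \eqref{H1} there is $\eta\in(0,1/L]$ such that
$$|h^j|\le|U_t|+C\sum_{i<j}G_i+\frac\eps LG+C\,{\bf1}_{\{|U|\ge\eta\}}.$$
For a.e.\ $t$, we apply \eqref{point} to $U^j(\cdot,t)$ where $|U|<\eta$, and use $G_j\le C$ elsewhere. The Hardy--Littlewood inequality in $L^2$ and in $L^{2/s}$, together with Lemma~\ref{lem3}, gives for $\rho\ge\ell(\eta)$
$$\|G_j\|_r\le C\eps\|G\|_{r+\rho}+C_\eps\Bigl(\sum_{i<j}\|G_i\|_{r+\rho}+\|U_t\|_{r+2\rho}+\rho^{-2}\|U\|_r\Bigr),$$
where $C$ does not depend on $\eps$. After renaming $\eps$ and $\rho$, this is \eqref{claim} for $j=1$. For $j>1$ we argue by induction, estimating the terms with $i<j$ by \eqref{claim} with $\eps/C_\eps$ in place of $\eps$.

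{\bf Step 4: A Caccioppoli inequality.}
From \eqref{en1}, \eqref{en2}, \eqref{basic} and Young's inequality we get, for every $\delta>0$,
$$\|U_t\|_r\le\delta\|G\|_{r+2\rho}+C_\delta\rho^{-2}\|U\|_{r+2\rho}.$$
Sum \eqref{claim} over $j$ with $\eps=1/(16m)$, and insert this estimate with $\delta$ small. After renaming $\rho$ we find $\rho_0$ such that
\begin{equation}\label{iter}
\|G\|_r\le\tfrac18\|G\|_{r+\rho}+C\rho^{-2}\|U\|_{r+\rho}
\end{equation}
for $r>0$ and $\rho\ge\rho_0$. Since $G\le C|U|$, \eqref{iter} also holds for $\rho<\rho_0$ if we enlarge $C$. With $r_i:=(2-2^{-i})R$ it gives $\|G\|_{r_i}\le\frac18\|G\|_{r_{i+1}}+C4^iR^{-2}\|U\|_{2R}$. Iterating, we arrive at
\begin{equation}\label{cacc}
\|G\|_R\le CR^{-2}\|U\|_{2R}\qquad\hbox{for all }R>0.
\end{equation}

{\bf Step 5: Conclusion.}
Interior $L^2$ estimates for the heat equation, the parabolic Sobolev inequality and \eqref{cacc} imply, on all cylinders,
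\begin{equation}\label{RH}
\av{|U|^\sigma}{Q_R}^{1/\sigma}\le C\av{|U|^2+R^4G^2}{Q_{2R}}^{1/2}\le C\av{|U|^2}{Q_{4R}}^{1/2}.
\end{equation}
Here $\sigma=2p_S$ if $n\ge3$, and $\sigma<\infty$ is arbitrary if $n\le2$.

We use Gehring's lemma in the following form. If a continuous $w\ge0$ satisfies $\av{w^\gamma}{Q_R}^{1/\gamma}\le C\av w{Q_{4R}}$ for some $\gamma>1$ and all cylinders, then the same is true with a larger $\gamma$ and another $C$. This is a special case of the version for doubling metric measure spaces \cite{ZG,AHT}; the dilation factor is immaterial, by a covering argument. Taking $w=|U|^2$, we see that for $n\ge3$ the first term in \eqref{RH} is bounded by the last one for some $\sigma>2p_S$.

Set $A(R):=\sup_X\av{|U|^2}{Q_R(X)}^{1/2}$. Then $A(R)\le M$ and $A(2R)\le CA(R)$. For $\lambda\in(0,1)$, (G1) gives $|U^j|\le\lambda+C\lambda G_j/\omega(\lambda)$. Hence, by \eqref{cacc},
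$$A(R)\le C\lambda+\frac{C_1\lambda}{\omega(\lambda)R^2}A(R).$$
For $R_\lambda:=(2C_1\lambda/\omega(\lambda))^{1/2}$ this yields $A(R_\lambda)\le C\lambda$, and therefore
\begin{equation}\label{last}
\iint_{Q_{R_\lambda}}|U|^\sigma\le C\lambda^\sigma\bigl(\lambda/\omega(\lambda)\bigr)^{(n+2)/2}.
\end{equation}
Notice that $R_\lambda\to\infty$ as $\lambda\to0$.

If $n\le2$, then $\omega$ is bounded below by a power, and the right-hand side of \eqref{last} tends to zero for large $\sigma$. If $n\ge3$ and $\eta>0$, then \eqref{H2} provides a sequence $\lambda\to0$ with $\omega(\lambda)\ge\lambda^{p_S+\eta}$. Since $(p_S-1)(n+2)/2=2p_S$, the right-hand side is then at most $C\lambda^{\sigma-2p_S-\eta(n+2)/2}$, which tends to zero if $\eta$ is small. In both cases $U\equiv0$. \qed

\section{Proof of Theorem~\ref{thm2}}

For $0\le a<\infty$ set $\varsigma_a(x):={\rm sign}(x_n+a)$. Let ${\mathcal O}_a$ be the class of functions $V$ which are odd with respect to $\{x_n=-a\}$ and such that $\varsigma_aV$ takes values in the relevant cone. Set $\varsigma_\infty:=1$, and let ${\mathcal O}_\infty$ consist of all cone-valued functions. The odd extension of $U$ belongs to ${\mathcal O}_0$ at each time and is a strong solution of $U_t-\Delta U=\varsigma_0f(\varsigma_0U)$ in $\R^n\times\R$.

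Lemmas~\ref{lem1}--\ref{lem3} remain true in the classes ${\mathcal O}_a$ if each nonlinearity $g(V)$ is replaced by $\varsigma_ag(\varsigma_aV)$. Indeed, by symmetry, all centers of translation and rescaling in their proofs can be taken in $\{x_n>-a\}$. The rescaled functions then belong to classes ${\mathcal O}_{a_k}$, and we may assume $a_k\to a'\in[0,\infty]$. All bounds are unchanged and $\varsigma_{a_k}\to\varsigma_{a'}$ a.e. So the limit lies in ${\mathcal O}_{a'}$ and solves the corresponding equation. A nontrivial bounded stationary limit contradicts (E) if $a'=\infty$, and (E$_+$) if $a'<\infty$.

The energy identities hold with $F(\varsigma_0U)$ and $\varsigma_0f(\varsigma_0U)$ in place of $F(U)$ and $f(U)$, and $G_j$ depends only on $|U^j|$. Hence Steps~3--5 apply without change. \qed

\section{Proof of Theorem~\ref{thm3}}

Fix a multiple $k$ of $4$ with $k\ge16(p+6)$, and set
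$$n_0:=\min(n,2),\quad\kappa:=3n_0/4,\quad b:=1/k,\quad a:=1-\kappa/2+b,\quad q:=1+2k.$$
For $X=(x,t)\in\R^{n_0}\times\R$ let
$$R:=(1+|x|^4+t^2)^{1/4},\qquad Y=(y_0,y,\rho):=(t/R^2,\ x/R,\ R^{-b}).$$
The hypersurface $\{y_0^2+|y|^4+\rho^{4k}=1\}$ is the unit sphere of a norm $\|\cdot\|$ on $\R^{n_0+2}$ which is smooth away from the origin. The map $X\mapsto Y$ is a diffeomorphism onto the part of this sphere where $\rho>0$. Let $\mathcal Y$ be the closure of that part.

A \emph{symbol of order $\mu$} is a function $R^\mu\varphi(Y)$ with $\varphi\in C^\infty(\R^{n_0+2})$. A symbol of order $\mu-b$ is also of order $\mu$. The operators $R\partial_{x_i}$ and $R^2\partial_t$, any of which we denote by $\cD$, preserve the order. A smooth function which agrees outside a compact set with a parabolically homogeneous function of degree $\mu$ is a symbol of order $\mu$. We use the forms $\vartheta_0:=dt/R^2$ and $\vartheta_i:=dx_i/R$.

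{\bf Step 1: Supersolutions.}
For $0<\nu<n_0$ there is a smooth function $P_\nu$, homogeneous of degree $-\nu$ outside a compact set, such that
\begin{equation}\label{super}
P_\nu\ge cR^{-\nu},\qquad(\partial_t-\Delta)P_\nu\ge cR^{-\nu-2}.
\end{equation}
Indeed, let $P$ be the space-time convolution of the heat kernel with the function $(|x|^4+t^2)^{-(\nu+2)/4}$. It converges for $X\ne0$ because $0<\nu<n_0$. There it is smooth, positive and homogeneous of degree $-\nu$. Let $\chi$ be smooth and concave, with $\chi(s)=s$ for $s\le1$ and $\chi$ constant for $s\ge3$. Then $\chi(P)$ is smooth on the whole space, and $(\partial_t-\Delta)\chi(P)\ge0$, with strict inequality where $P\le1$. It remains to add a small positive multiple of a test function which equals $t$ near the compact set $\{P\ge1\}\cup\{0\}$.

{\bf Step 2: The Gram matrix.}
Let $H(x,t):=\Lambda P_{5\kappa/4}(x,-t/5)^{4/5}$, where $\Lambda$ will be large. This is a symbol of order $-\kappa$. Define a quadratic form $\mathsf g$ by
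$$\mathsf g_{ij}=H\delta_{ij},\qquad\mathsf g_{it}=-\tfrac14H_{x_i},\qquad\mathsf g_{tt}=-\tfrac54H_t-\tfrac14\Delta H.$$
By \eqref{super},
$$\mathsf g_{tt}-\frac{|\nabla H|^2}{16H}=-H^{-1/4}\bigl(\partial_t+\tfrac15\Delta\bigr)H^{5/4}\ge c\Lambda R^{-\kappa-2}.$$
Hence $\mathsf g\ge c\Lambda R^{2-\kappa}\sum_{i\ge0}\vartheta_i^2$. The coefficients of $\mathsf g$ in the basis $(\vartheta_i)$ are symbols of order $2-\kappa$.

Suppose that a smooth map $\bar U$ satisfies $|d\bar U|^2=\mathsf g$, and let $h:=\bar U_t-\Delta\bar U$. For every first order derivative $\partial$ we have
$$\Delta\bar U\cdot\partial\bar U=\sum_i\partial_{x_i}(\bar U_{x_i}\cdot\partial\bar U)-\tfrac12\partial|\nabla\bar U|^2.$$
Inserting the entries of $\mathsf g$, we obtain
\begin{equation}\label{exact}
h\cdot d\bar U=d\Phi,\qquad\hbox{where }\ \Phi:=\bigl(\tfrac{n_0}2-\tfrac54\bigr)H<0.
\end{equation}

{\bf Step 3: The solution.}
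For each $l$, the map $\iota(w):=l^{-1/2}(e^{i\sqrt lw_1},\dots,e^{i\sqrt lw_l})$ is an isometric immersion of $\R^l$ into the unit sphere of $\R^{2l}$. We look for $\bar U=(\bar z,\bar A,\bar v,\bar B)$ in the form
$$\bar z=\Lambda_0P_b,\qquad\bar A=\rho Y,\qquad\bar v_j=\rho R^{-4}t^j\ \ (j=0,1,2),\qquad\bar B=\rho\,\iota(W).$$
The number of components of $W$, hence $N$, will depend only on $n_0$. We regard $U=(z,A,v,B)$ as orthonormal coordinates in $\R^N$ with $z=N^{-1/2}\sum_iu_i$. Then $z\ge N^{-1/2}|U|$ on $K$. Fix $\Lambda_0$ so large that $\bar U$ lies in the interior of $K$, whatever $W$ is. By \eqref{super} and $bq=b+2$, we can then fix $\delta>0$ such that
\begin{equation}\label{zsuper}
\bar z_t-\Delta\bar z\ge\delta\bar z^q.
\end{equation}

The equation $|d\bar U|^2=\mathsf g$ is equivalent to
\begin{equation}\label{W}
\begin{aligned}
|dW|^2&=\rho^{-2}\bigl(\mathsf g-d\bar z^2-|d\bar A|^2-|d\bar v|^2-d\rho^2\bigr)\\
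&=:R^{2a}\sum_{i,j\ge0}\gamma_{ij}(Y)\vartheta_i\vartheta_j.
\end{aligned}
\end{equation}
The functions $\bar z,\bar A,\bar v,\rho$ are symbols of order $-b$, independent of $\Lambda$, and $k(2-\kappa)$ is a positive integer. So the $\gamma_{ij}$ are smooth, and $(\gamma_{ij})$ is positive definite on $\mathcal Y$ if $\Lambda$ is large.

On $\R^{n_0+2}\times(\R/{\mathbb Z})$, with coordinates $(Y,s)$, consider the coframe
\begin{gather*}
\theta_0=dy_0+2y_0\,ds,\qquad\theta_i=dy_i+y_i\,ds,\qquad\theta'=d\rho+b\rho\,ds,\\
\theta''=ds-\tfrac12y_0\theta_0-|y|^2\sum_{i\ge1}y_i\theta_i.
\end{gather*}
Under $X\mapsto(Y,\log R)$ these forms pull back to $\vartheta_0$, $\vartheta_i$, $0$ and $0$. For small $\eps>0$, the form
$$\sum\gamma_{ij}\theta_i\theta_j+\theta'^2+\theta''^2-\eps^2a^2ds^2$$
is positive definite near the compact set ${\mathcal Y}\times(\R/{\mathbb Z})$. Near this set it therefore agrees with a smooth metric on a torus of dimension $n_0+3$.

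By Nash's theorem \cite{Nash}, a compact smooth Riemannian manifold has a smooth isometric embedding into a Euclidean space whose dimension depends only on that of the manifold. Let $W_1$ be such an embedding of our torus. Then $W_0:=\eps\iota(W_1/\eps)$ is isometric and $|W_0|=\eps$. Hence $W:=R^aW_0(Y,\log R)$ satisfies $|dW|^2=R^{2a}(|dW_0|^2+\eps^2a^2ds^2)$, which is \eqref{W}. Moreover $|\cD^jW|\le C_jR^a$, so
\begin{equation}\label{der}
|\cD^j\bar U|\le C_jR^{-b+ja},\qquad|\cD^jh|\le C_jR^{b-\kappa+ja},\qquad j\ge0.
\end{equation}

Let $e_z$ be the unit vector of the $z$-axis, and set
$$\tilde h:=h-\delta\bar z^qe_z,\qquad\tilde\Phi:=\Phi-\frac{\delta\bar z^{q+1}}{q+1}<0.$$
Then $\tilde h\cdot d\bar U=d\tilde\Phi$ and $\tilde h\cdot e_z\ge0$, by \eqref{exact} and \eqref{zsuper}. The function $|\bar U|^2$ is a symbol of order $-2b$ which depends neither on $\Lambda$ nor on $W$. Thus, if $\Lambda$ was chosen large enough,
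$$\tilde h\cdot\bar U=n_0H+\tfrac12(\partial_t-\Delta)|\bar U|^2-\delta\bar z^{q+1}\ge c\Lambda R^{-\kappa}-CR^{-2}>0.$$
Set $\Phi_2:=\tilde h\cdot\bar U-(p+1)\tilde\Phi>0$ and $\Phi_1:=\tilde\Phi-\Phi_2<0$. Then
\begin{equation}\label{euler}
d(\Phi_1+\Phi_2)=\tilde h\cdot d\bar U,\qquad(p+1)\Phi_1+(p+2)\Phi_2=\tilde h\cdot\bar U.
\end{equation}

{\bf Step 4: The potential.}
Let $\Omega\subset\R^N$ be the half-space in which the last component of $A$ is positive. For $U\in\Omega$ define $\Xi=\Xi(U)\in\R^{n_0}\times\R$ and $\sigma=\sigma(U)>0$ by
$$Y(\Xi)=A/\|A\|,\qquad\sigma=\|A\|/\rho(\Xi).$$
These functions depend only on $A$ and are homogeneous of degrees $0$ and $1$. At $U=\bar U(X)$ we have $\Xi=X$ and $\sigma=1$.

The ratio $|\bar U|/\|\bar A\|$ is bounded by a constant $C_0$. Let $\psi:\R\to\R$ be smooth and nondecreasing, with $\psi(s)=s$ for $|s|\le C_0+1$ and $\psi'$ compactly supported. Put $T(U):=\|A\|\psi(U/\|A\|)$, where $\psi$ acts on each of the coordinates $(z,A,v,B)$. In $\Omega$ define
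$$F_1:=\sigma^{p+1}\Phi_1(\Xi)+\sigma^p\,\tilde h(\Xi)\cdot\bigl(T(U)-\sigma\bar U(\Xi)\bigr),\qquad F_2:=\sigma^{p+2}\Phi_2(\Xi).$$
Extend both functions by zero, and set
$$F:=F_1+F_2+\frac{\delta z^{q+1}}{q+1}.$$

We first check the regularity of $F$. Write $R=R(\Xi)$, so that $\sigma=\|A\|R^b$. Since $x=y\rho^{-k}$ and $t=y_0\rho^{-2k}$, a derivative with respect to $U$ acts on functions of $\Xi$ as a combination of the operators $\cD$ with coefficients $O(R^b/\|A\|)$. By \eqref{der}, each derivative of $F_i$ costs at most a factor $CR^{a+b}/\|A\|$. As $(p+6)b\le1/16$, we get
$$|D^jF_i|\le C\|A\|^{p+i-j}R^{-\kappa+j(1-\kappa/2)+1/16}\quad\hbox{in }\Omega,\qquad i=1,2,\quad j\le2.$$
The distance from $U$ to $\partial\Omega$ is $\mathsf d=\|A\|R^{-b}$. If $n_0=2$, then all the exponents of $R$ are negative and all those of $\|A\|$ are positive, so $F\in C^2(\R^N)$. If $n_0=1$, then on bounded sets $|F_i|+|DF_i|\le C\mathsf d$ and $|D^2F_i|\le CR\le C\mathsf d^{-k}$. This gives $F\in C^{1+\alpha}_{loc}(\R^N)$ with $\alpha=1/(k+1)$.

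Near $\bar U(X)$ we have $T(U)=U$. By \eqref{euler}, the terms containing $d\sigma$ and $d\Xi$ cancel in $d(F_1+F_2)$ at $\bar U(X)$, and only $\tilde h(X)\cdot dU$ remains. Hence $f(\bar U)=h$. So $\bar U$ solves \eqref{eq} in dimension $n_0$, and $|\bar U|\le CR^{-b}$.

The three terms of $F$ are homogeneous of degrees $p+1<p+2<q+1$. The last two are nonnegative, and $F_1(\bar U)=\Phi_1\ne0$. This gives (A1) and $f\cdot U\ge(p+1)F$. Finally, $\tilde h\cdot e_z\ge0$ and $\psi'\ge0$ imply
$$N^{-1/2}\sum_if_i=\partial_zF\ge\delta z^q\ge c|U|^q\quad\hbox{on }K.$$
In particular $f^+>0$. If $n\le2$, then the component $z$ of a bounded steady state is superharmonic, hence constant, hence zero. The theorem is proved for $n\le2$.

{\bf Step 5: The case $n\ge3$.}
Let $\mathcal C$ be the closure of the set of all positive multiples of the points $\bar U(X)$. On $\mathcal C$ the quantities $z$, $|A|$ and $|U|$ are comparable. By continuity, $U=\sigma\bar U(\Xi)$ on ${\mathcal C}\cap\Omega$. Choose a smooth function $\zeta\ge0$ on the unit sphere which vanishes exactly at the points of $\mathcal C$. We add a component $w\ge0$ and set
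$$\hat F(U,w):=F(U)-|U|^{p+1}\zeta(U/|U|)\psi(w/|U|)-|w|^{p+1}.$$
The new terms are $C^2$ and homogeneous of degree $p+1$, so (i) persists. The function $(\bar U,0)$, taken independent of $x_3,\dots,x_n$, is an entire solution. It remains to prove (ii).

Let $(U,w)$ be a bounded nonnegative steady state in $\R^n$. Then
$$\Delta w=|U|^p\zeta(U/|U|)\psi'(w/|U|)+(p+1)w^p\ge w^p.$$
Since $w$ is bounded, the maximum principle gives $w=0$. Consequently $U$ takes values in $\mathcal C$ and $-\Delta U=f(U)$.

Suppose that the open set $\{x:U(x)\in\Omega\}$ is nonempty. On this set let $\tau$ be the time component of $\Xi(U)$. Then $v_0>0$ and $v_j=v_0\tau^j$. Moreover,
$$-\Delta v_j=\sigma^p\bigl[(\partial_t-\Delta)\bar v_j\bigr](\Xi),\qquad\hbox{where }\ \bar v_j=\bar v_0t^j.$$
With $\beta:=\sigma^p\bar v_0(\Xi)>0$ we deduce
$$-\Delta(v_0\tau^j)+\tau^j\Delta v_0=j\beta\tau^{j-1},\qquad j=1,2.$$
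Subtracting $2\tau$ times the first equation from the second gives $v_0|\nabla\tau|^2=0$. The first equation then gives $\beta=0$, which is absurd.

So $U$ avoids $\Omega$, and $f(U)=\delta z^qe_z$. Thus $A$ is bounded and harmonic, hence constant. If $A\ne0$, then $-\Delta z\ge c>0$ in $\R^n$, which is impossible for bounded $z$. Therefore $A=0$ and $U=0$. \qed

\section{Proof of Theorem~\ref{thm4}}

Throughout this section $f$ is as in Theorem~\ref{thm4} and has property (E). We need two lemmas; the second one is used only for $n=4$.

\begin{lemma}\label{lem4}
Let $u\ge0$ be a bounded solution of \eqref{eq}. If $v\in C^1_c(\R^n)$ and $0\le v\le u(\cdot,t_0)$ for some $t_0$, then ${\mathcal E}(v):=\int(\frac12|\nabla v|^2-F(v))\ge0$.
\end{lemma}

\begin{proof}
Suppose ${\mathcal E}(v)<0$. Solve the equation with zero Dirichlet data in a ball containing the support of $v$, starting from $v$ at time $t_0$. The solution lies between $0$ and $u$, so it is global and bounded. Along a sequence $t_k\to\infty$ it converges to a steady state $w\ge0$ with ${\mathcal E}(w)<0$. A subsequence of $u(\cdot,t_k+\cdot)$ converges to a bounded entire solution $u_\infty$ with $u_\infty(\cdot,0)\ge w$.

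Extended by zero, $w$ is a nontrivial weak stationary subsolution in $\R^n$. The solution of the Cauchy problem with initial value $w$ is therefore nondecreasing in time. It stays below $u_\infty$, so it converges to a nontrivial bounded steady state. This contradicts (E).
\end{proof}

\begin{lemma}\label{lem5}
If $n\ge3$, then $\limsup_{s\to0+}F(s)s^{-2n/(n-2)}>0$.
\end{lemma}

\begin{proof}
Extend $f$ by zero to $s<0$, and let $\varphi_a(r)$ be the radial solution of $-\Delta\varphi=f(\varphi)$ with $\varphi_a(0)=a>0$. By (E), it has a first zero $\varrho=\varrho(a)$. Set
$$\beta:=\tfrac12\varphi_a'(\varrho)^2,\qquad I:=\int_0^\varrho\varphi_a'^2\,r^{n-1}dr,\qquad J:=\int_0^\varrho F(\varphi_a)\,r^{n-1}dr.$$
We have $0<\beta(a)\le F(a)$. The map $a\mapsto\varphi_a$ is locally Lipschitz into $C^1_{loc}$, hence a.e.\ differentiable into $H^1_{loc}$, and $\varrho,\beta,I,J$ are locally Lipschitz. The equation and $\varphi_a(\varrho)=0$ give
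$$\frac d{da}\bigl(\tfrac12I-J\bigr)=-\beta\varrho^{n-1}\frac{d\varrho}{da}\quad\hbox{a.e.}$$
Pohozaev's identity reads $nJ-\frac{n-2}2I=\beta\varrho^n$. Combining the two, we get $dI/da=\varrho^n\,d\beta/da$ a.e.

Let $a_0$ be the smallest $a>0$ with $\beta(a)=\beta(1)$. For $0<\eps<\beta(1)$, let $a_\eps$ be the largest $a<a_0$ with $\beta(a)=\eps$. Then $a_\eps\to0$ as $\eps\to0$. By uniqueness for the ODE, the arc $a\mapsto(\beta,\varrho^n)$, $a_\eps\le a\le a_0$, is simple. It joins the two vertical sides of the half-strip $(\eps,\beta(1))\times(0,\infty)$ through its interior. By Green's formula, $I(a_0)-I(a_\eps)=\int\varrho^nd\beta$ is the area of the bounded part of the half-strip cut off by the arc. Hence $I(a_\eps)\le I(a_0)$.

On the other hand, Pohozaev's identity and Sobolev's inequality give
$$\tfrac{n-2}{2n}I\le J\le CI^{n/(n-2)}\sup_{0<s\le a}F(s)s^{-2n/(n-2)}.$$
Taking $a=a_\eps$ proves the lemma.
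\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Suppose that $u\ge0$ is a nontrivial bounded solution. Set $D(R):=\sup_X\iint_{Q_R(X)}u_t^2$, which is finite.

{\bf Step 1: The growth of $D$.}
Let $\zeta$ be a cut-off function between concentric balls $B_R$ and $B_{2R}$. We have ${\mathcal E}(s\zeta)<0$ if $R\ge R(s):=C_0s/\sqrt{F(s)}$, for a suitable $C_0=C_0(n)$. So Lemma~\ref{lem4} shows that every bounded nonnegative entire solution satisfies
\begin{equation}\label{min}
\inf_{B_{2R}(x)}u(\cdot,t)<s\qquad\hbox{for all }(x,t),\ s>0\hbox{ and }R\ge R(s).
\end{equation}
Applied to $u\zeta$, the same lemma gives
\begin{equation}\label{Fbound}
\int_{B_R}F(u)\le C\int_{B_{2R}}\bigl(|\nabla u|^2+R^{-2}u^2\bigr).
\end{equation}

Let $R\ge R(s)$, and take the origin as the center of our cylinders. Write Duhamel's formula at a point of $B_{2R}\times\{100R^2\}$ where $u<s$. The heat kernel in this formula is at least $cR^{-n}$ on $Q_{8R}$. Hence
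$$\iint_{Q_{8R}}\bigl(f(u)+R^{-2}u\bigr)\le CsR^n.$$
We now use \eqref{en1}, \eqref{Fbound} and \eqref{en2}, and then treat the set $\{u\ge\eta\}$ by Lemma~\ref{lem3}. If also $R\ge\ell(\eta)$, we obtain
$$\iint_{Q_R}u_t^2\le CR^{-2}\iint_{Q_{8R}}u\bigl(f(u)+R^{-2}u\bigr)\le C\eta sR^{n-2}+C_\eta R^{-2}D(R).$$
The center was arbitrary. So for each $\eta>0$ there is $R_\eta$ such that
\begin{equation}\label{D}
D(R)\le C\eta sR^{n-2}\qquad\hbox{whenever }\ R\ge\max(R_\eta,R(s)),
\end{equation}
where $C$ depends neither on $\eta$ nor on $s$.

Let $\theta:=0$ in case (i), $\theta:=1$ in cases (ii) and (iii), and $\nu:=n-2-\theta$. We claim that
\begin{equation}\label{liminf}
\liminf_{R\to\infty}R^{-\theta}D(R)=0.
\end{equation}
If $\nu\le0$, take $s=1$ in \eqref{D}. If $\nu>0$, then there are $s_i\to0$ with $F(s_i)\ge cs_i^{2+2/\nu}$. This follows from Lemma~\ref{lem5} in case (ii) with $n=4$, and it is assumed in the other cases. We then use \eqref{D} with $s=s_i$ and $R=Cs_i^{-1/\nu}\ge R(s_i)$. This proves \eqref{liminf}.

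In case (i), \eqref{liminf} means $u_t\equiv0$, contrary to (E). From now on $\theta=1$.

{\bf Step 2: A solution which reaches a given level for the first time.}
Let $0<\lambda<\sup u$, $S:=\{u\ge\lambda\}$ and $X_0\in S$. For $j\ge1$, let $S_j$ be the set of points that can be joined to $X_0$ by a finite chain in $S$ with steps of parabolic length at most $j$. This set is closed.

Suppose that $S_j$ is unbounded, and let $\ell=\ell(\lambda)$ be as in Lemma~\ref{lem3}. For each $i\ge1$ there is then a point $X_i\in S$ whose distance from $X_0$ lies in $[i(j+2\ell),i(j+2\ell)+j]$. The cylinders $Q_\ell(X_i)$ are disjoint. So \eqref{quantum} gives $D(R)\ge cR$ for all large $R$, contrary to \eqref{liminf}.

Hence $S_j$ is compact. Let $Z_j$ be a point of $S_j$ with the smallest time coordinate. Then $u<\lambda$ in the lower half of $Q_j(Z_j)$, and $u(Z_j)=\lambda$. A subsequence of $u(Z_j+\cdot)$ converges to a bounded entire solution $u^\lambda\ge0$ such that
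$$u^\lambda(0,0)=\lambda,\qquad u^\lambda\le\lambda\quad\hbox{for }t\le0.$$

{\bf Step 3: Conclusion.}
Let $\lambda_k$ be as in \eqref{seq}, and set $r_k:=(\lambda_k/f(\lambda_k))^{1/2}$. A subsequence of $\lambda_k^{-1}u^{\lambda_k}(r_kx,r_k^2t)$ converges, locally uniformly in $\R^n\times(-\infty,0]$, to a solution of $w_t-\Delta w=w^p$ with $0\le w\le1=w(0,0)$.

For $1<p<p_S$, every nonnegative classical solution of this equation in $\R^n\times(-\infty,0)$ is independent of $x$; see \cite[Theorem~4(ii)]{Q21} and \cite[Corollary~1.6]{MZ98}. Thus $w(\cdot,0)\equiv1$. For every fixed $L$ and all large $k$ in the subsequence, it follows that $u^{\lambda_k}(\cdot,0)\ge\lambda_k/2$ in $B_{Lr_k}$.

But \eqref{seq} gives $F(\lambda_k/2)\ge c\lambda_kf(\lambda_k)$, so $R(\lambda_k/2)\le Cr_k$. Taking $L=2C$, we contradict \eqref{min} for $u^{\lambda_k}$.
\end{proof}

\end{document}
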